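\documentclass[eqsecnum,prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact limit on the coupling for spontaneous scalarization of static stars\\ in tensor-scalar gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spontaneous scalarization of static spherical stars is studied analytically, for arbitrary equations of state. Numerical works have found that, for negative coupling, it requires $\beta_0\lesssim-4.34$ for the equations of state tried. It is shown here that the exact limit over all equations of state is $\beta_0=-3$. For $-3\le\beta_0\le0$, no general-relativistic star with non-increasing density has an unstable scalar mode. For every $\beta_0<-3$, an explicit star made of causal matter has one. These stars give rise to branches of scalarized solutions, and they are stable against radial fluid pulsations if their matter is suitably stratified. The limit extends to the full nonlinear equations under a Buchdahl-type condition, which holds for any causal equation of state when the coupling strength satisfies $\alpha^2\le1/3$. For $-5/2\le\beta_0\le0$, scalarized stars of any amplitude are excluded assuming only that density and pressure are non-negative. A bound on the scalar charge for $\alpha_0\neq0$ is also obtained.
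\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Tensor-scalar theories add a spin-0 field $\varphi$ to the metric of general relativity (see \cite{DEF92}). For one massless field, and in units $G_*=c=1$, the action reads
\begin{equation}
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g_*}\,\bigl(R_*-2g_*^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\bigr)+\mathcal S_m[\Psi_m,a^2(\varphi)g^*_{\mu\nu}].
\end{equation}
Asterisks refer to the Einstein frame, and tildes to the physical metric $\tilde g_{\mu\nu}=a^2g^*_{\mu\nu}$. The field equations are
\begin{equation}
R^*_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+8\pi\bigl(T^*_{\mu\nu}-\tfrac12T_*g^*_{\mu\nu}\bigr),\qquad
\Box_{g_*}\varphi=-4\pi\alpha(\varphi)T_*,
\label{e:field}
\end{equation}
with $T^\mu_{*\nu}=a^4\tilde T^\mu_\nu$ and $\alpha=d\ln a/d\varphi$. The notation $\beta=d\alpha/d\varphi$ will be used. An index $0$ denotes values at spatial infinity, where $a(\varphi_0)=1$. The most studied case is the affine one,
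\begin{equation}
\alpha(\varphi)=\alpha_0+\beta_0(\varphi-\varphi_0).
\label{e:affine}
\end{equation}

Damour and Esposito-Far\`ese \cite{DEF93,DEF96} discovered that, for sufficiently negative $\beta_0$, a neutron star can carry a strong scalar field even if $\alpha_0=0$. Harada \cite{HAR97,HAR98} related this spontaneous scalarization to an instability of the general-relativistic star. Novak \cite{NOV98} followed the transition numerically and found the same maximal parameter for four equations of state, $\beta_0^{\rm max}=-4.34\pm0.01$. Later works agree with this value (see \cite{RMP24} for a review). Uniform-density stars give $-4.33$ \cite{YS21}, and interacting quark stars give $-4.348$ to $-4.338$ \cite{KM26}. Rapid rotation \cite{DYSK13} and anisotropy \cite{SIL15} are known to shift it.

All these values are obtained for chosen stellar models. It does not seem to be known whether $-4.34$ holds for every static perfect-fluid star, or what the limit is otherwise. No-hair theorems for stars, such as \cite{LBC17}, rely on a shift symmetry that is absent here. Moreover, scalarized stars can exist where the general-relativistic one is linearly stable \cite{UTYR25}, so that a linear analysis cannot settle the question alone.

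This paper determines the exact limit for the onset of scalarization, which is $\beta_0=-3$, and extends it to the nonlinear equations. Section~\ref{s:cond} proves that scalarization does not occur between this value and zero, under hypotheses stated there. Section~\ref{s:stars} builds stars showing that the value cannot be improved. Section~\ref{s:conc} summarizes the results and the questions left open. No numerical computation is used.

\section{Necessary conditions for Spontaneous Scalarization}
\label{s:cond}

\subsection{Coordinates, variables and hypotheses}
\label{ss:coord}

The Einstein metric is written
\begin{equation}
ds^2=-N^2(r)\,dt^2+A^2(r)\,dr^2+r^2d\Omega^2,\qquad A^{-2}=1-2m(r)/r .
\end{equation}
A \emph{star} is an asymptotically flat solution of this form, regular at the center, with a perfect fluid in $r\le R$. Its energy density and pressure satisfy $\tilde e\ge0$, $\tilde p\ge0$ and $\tilde p(0)>0$. The density is bounded and may have finitely many jumps, between which all functions are smooth. No equation of state is assumed unless stated. An equation of state is called \emph{causal} if $\tilde e$ is a function of $\tilde p$ with $d\tilde e/d\tilde p\ge1$, upward jumps (phase transitions) being allowed.

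A prime denotes $d/d\tau=(r/A)\,d/dr$, and the following dimensionless variables are used:
\begin{equation}
X=\frac1A,\quad Y=\frac{N'}N,\quad S=X+Y,\quad \Phi=\varphi',\quad \mu=\frac mr,\quad E=4\pi r^2a^4\tilde e,\quad P=4\pi r^2a^4\tilde p .
\end{equation}
Thus $(rN)'=S\,rN$ and $X^2=1-2\mu$. The static form of Eqs.~(\ref{e:field}) \cite{DEF93} becomes
\begin{align}
\mu'&=X\bigl(E+\tfrac12\Phi^2-\mu\bigr),\label{e:mu}\\
XY&=\mu+P+\tfrac12\Phi^2,\label{e:con}\\
Y'+SY&=E+3P,\label{e:Y}\\
\Phi'+S\Phi&=\alpha\,(E-3P),\label{e:Phi}\\
\tilde p'&=-(\tilde e+\tilde p)(Y+\alpha\Phi).\label{e:hyd}
\end{align}
Outside the star $rNY$ and $rN\Phi$ are constant, so that $\Phi$ and $\varphi-\varphi_0$ are $O(1/r)$. Equations~(\ref{e:mu})--(\ref{e:Y}) give $0<X\le1$, $Y>0$ for $r>0$, and
\begin{equation}
S^2-1=Y^2+2P+\Phi^2,\qquad S'=1+4P-S^2=S^2-1-2Y^2-2\Phi^2 .
\label{e:S}
\end{equation}
In particular $2P\le2XS-X^2-1\le2S-2$, so that $S'\le-(S-1)(S-3)$. Since $S=1$ at the center,
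\begin{equation}
1<S\le3\qquad(r>0).
\label{e:S3}
\end{equation}
Bounds of this kind are familiar from the study of Buchdahl's inequality \cite{BUC59,AND08}.

Some results will need the condition
\begin{equation}
E+\tfrac16\Phi^2\le3\mu\qquad\text{for all } r .
\tag{B}\label{e:B}
\end{equation}
It is implied by Buchdahl's hypothesis that $m/r^3$ does not increase, which reads $E+\frac12\Phi^2\le3\mu$. For a general-relativistic star, (\ref{e:B}) says that the density never exceeds the mean density of the matter inside. It then holds for \emph{every} equation of state in which $\tilde e$ is a non-decreasing function of $\tilde p$, causal or not, because the pressure decreases outward.

\subsection{An inequality for the trace of the stress-energy tensor}
\label{ss:ineq}

For a function $f$ on a static slice, with $f=O(1/r)$ and $\nabla f=O(1/r^2)$, define
\begin{equation}
\mathcal Q_K[f]=\int N\Bigl[\,|\nabla f|^2-4\pi K\,a^4(\tilde e-3\tilde p)f^2\Bigr]dV .
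\end{equation}
The central result is that, for any coupling function and any $f\not\equiv0$,
\begin{equation}
\mathcal Q_3[f]>0\ \text{ for every star satisfying (\ref{e:B})},\qquad
\mathcal Q_{5/2}[f]>0\ \text{ for every star}.
\label{e:hardy}
\end{equation}
The star may be scalarized, and $\tilde e-3\tilde p$ may have either sign.

The proof uses the classical Riccati substitution of Sturm--Liouville theory \cite{HART}. For a bounded function $Z(r)$, locally Lipschitz for $r>0$, let
\begin{equation}
\mathcal R=Z'+SZ-Z^2-K(E-3P).
\label{e:R}
\end{equation}
Expanding $(rNZf^2)'$ and integrating along a radial ray gives
\begin{equation}
\int rN\bigl[f'^2-K(E-3P)f^2\bigr]d\tau=\int rN\bigl[(f'+Zf)^2+\mathcal Rf^2\bigr]d\tau ,
\label{e:jac}
\end{equation}
since $rNZf^2$ vanishes at both ends. The integral of the left-hand side over angles is $\mathcal Q_K[f]$ without the non-negative contribution of the angular gradient. It is therefore enough to find $Z$ with
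\begin{equation}
\mathcal R\ge0\ \text{ everywhere},\qquad \mathcal R>0\ \text{ near the center}.
\label{e:goal}
\end{equation}
Indeed, (\ref{e:jac}) can then vanish only if $f=0$ near the center and $f'=-Zf$, that is, if $f\equiv0$ on the ray.

\subsubsection{The case $K=3$}

The number 3 is suggested by the singular self-similar solution of general relativity with $\tilde p=w\tilde e$ \cite{TOL39,MZ64}. This solution was used in \cite{KM26} to describe the high-pressure limit of the critical couplings of quark stars. With $\Delta=1+6w+w^2$, it has constant $X=(1+w)/\sqrt\Delta$, $Y=2w/\sqrt\Delta$ and $E=2w/\Delta$. For $0<w<1/3$, the solutions of $f''+Sf'+K(E-3P)f=0$ oscillate if and only if $4K(E-3P)>S^2$, that is,
\begin{equation}
K>\frac{(1+3w)^2}{8w(1-3w)}=3+\frac{(1-9w)^2}{8w(1-3w)} .
\end{equation}
The minimum is reached for $w=1/9$, where $\sqrt{34}\,(X,Y,S)=(5,1,6)$. It must now be shown that no star satisfying (\ref{e:B}) does better.

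Let a dot denote $\sqrt{34}$ times a prime, and set
\begin{equation}
y=\sqrt{34}\,Y,\quad s=\sqrt{34}\,S,\quad q=34\,\Phi^2,\quad \sigma=s-6,\quad u=1+y,\quad D=2u+3\sigma .
\end{equation}
By (\ref{e:S3}), $-0.17<\sigma<12$, and hence $D>1$. Equations~(\ref{e:S}) become
\begin{equation}
68P+q=2+12\sigma+\sigma^2-y^2,\qquad \dot\sigma=\sigma(12+\sigma)-2u(y-1)-2q .
\label{e:sig}
\end{equation}
Condition (\ref{e:B}) and Eq.~(\ref{e:con}) give $E+3P\le3XY-\frac53\Phi^2$, so that, by (\ref{e:Y}),
\begin{equation}
\dot y\le y\,(12+2\sigma-3y)-\tfrac53q .
\label{e:ydot}
\end{equation}
The comparison function is chosen as
\begin{equation}
\sqrt{34}\,Z=3y-j,\qquad j=\frac{18\,\sigma u}D=9\sigma-\frac{27\sigma^2}D .
\label{e:Z3}
\end{equation}
Eliminating $E$ from (\ref{e:R}) with (\ref{e:Y}), and $P$ with (\ref{e:sig}), one finds
\begin{equation}
34\,\mathcal R=9\dot\sigma-\frac{dj}{d\tau}\sqrt{34}+9q+j\bigl[6(y-1)-\sigma-j\bigr].
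\end{equation}
The first two terms add up to $[27\sigma(4u+3\sigma)\dot\sigma-54\sigma^2\dot y]/D^2$. Therefore
\begin{align}
34D^2\mathcal R={}&27\sigma(4u+3\sigma)\bigl[\sigma(12+\sigma)-2u(y-1)-2q\bigr]-54\sigma^2\dot y+9qD^2\nonumber\\
&+18\sigma uD\bigl[6(y-1)-\sigma\bigr]-324\sigma^2u^2 .
\end{align}
The two terms containing $y-1$ combine into $162\sigma^2(y^2-1)$. No term linear in $\sigma$ is left when $q=0$, which is the reason for the choice (\ref{e:Z3}). One obtains the identity
\begin{equation}
\tfrac{34}9D^2\mathcal R=\sigma^2\bigl[86+64y-22y^2+114\sigma+6\sigma y+9\sigma^2-6\dot y-18q\bigr]+q\,(2u-3\sigma)^2 .
\end{equation}
The last term is non-negative. Using first (\ref{e:ydot}), and then $q\le2+12\sigma+\sigma^2-y^2$, the bracket is bounded below by
\begin{align}
86-8y-4y^2+114\sigma-6\sigma y+9\sigma^2-8q&\ge70+18\sigma+\sigma^2-8y-6\sigma y+4y^2\nonumber\\
&=\bigl(2y-2-\tfrac32\sigma\bigr)^2+66+12\sigma-\tfrac54\sigma^2 .
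\end{align}
The concave function $66+12\sigma-\frac54\sigma^2$ is at least 30 on $[-1,12]$. Hence
\begin{equation}
34\,\mathcal R\ge270\,\sigma^2/D^2 .
\end{equation}
At the center $\sigma=\sqrt{34}-6\ne0$, so that (\ref{e:goal}) holds. This proves the first part of (\ref{e:hardy}).

\subsubsection{The case $K=5/2$}

Without (\ref{e:B}), $Z$ is chosen so that $E$ drops out of $\mathcal R$:
\begin{equation}
Z=2+\tfrac52Y-\tfrac32H,\qquad H=S+\sqrt{S^2-1}=1+h .
\end{equation}
Here $2S=H+1/H$, and $0<h<5$ by (\ref{e:S3}). Since $H'=H(1+4P-S^2)/\sqrt{S^2-1}$, one gets
\begin{equation}
\mathcal R=2S-\tfrac32-Z^2+\frac{3(H^2-5)}{H^2-1}\,P .
\label{e:R52}
\end{equation}
Equation~(\ref{e:S}) gives $0\le2P\le(X-1/H)(H-X)$. As $X\le1$, one can write $HX=1+\theta h$ with $0\le\theta\le1$, and then
\begin{equation}
2H^2P\le\theta h^2(2+h-\theta),\qquad 4HZ=2+6h-h^2-10\,\theta h .
\label{e:P52}
\end{equation}
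It follows that $16H^2\bigl(2S-\frac32-Z^2\bigr)=(1-\theta)B_0+\theta B_1+100h^2\theta(1-\theta)$, with
\begin{equation}
B_0=4-8h-8h^2+28h^3-h^4,\qquad B_1=4+32h+12h^2+8h^3-h^4 .
\end{equation}
Clearly $B_1>0$, and $B_0>0$ is checked below. This gives $\mathcal R>0$ when $H^2\ge5$. When $H^2<5$, inserting the upper bound (\ref{e:P52}) on $P$ into (\ref{e:R52}) yields
\begin{equation}
16H^2(2+h)\,\mathcal R\ge(1-\theta)A_0+\theta A_1+C\,\theta(1-\theta),
\end{equation}
where
\begin{align*}
A_0&=(2+h)B_0=8-12h-24h^2+48h^3+26h^4-h^5,\\
A_1&=8-28h+8h^2+100h^3+30h^4-h^5,\\
C&=-96h+248h^2+124h^3 .
\end{align*}
Since $0\le\theta(1-\theta)\le\frac14$, it suffices that the four polynomials $A_i$ and $A_i+C/4$ be positive. For $0<h<5$, the terms in $h^4$ and $h^5$ have a positive sum and can be dropped. Using $h^3\ge h^2-h/4$ for $A_0$, and $h^3\ge h^2/2-h/16$ for the other three, one finds
\begin{align*}
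A_0&\ge8-24h+24h^2, & A_0+C/4&\ge8-41h+77h^2,\\
A_1&\ge8-35h+58h^2, & A_1+C/4&\ge8-61h+135h^2 .
\end{align*}
All four discriminants are negative. Thus $\mathcal R>0$ for $r>0$, and the proof of (\ref{e:hardy}) is complete.

\subsection{Stability of general-relativistic stars}
\label{ss:lin}

Let $\alpha_0=0$ and $k=-\beta_0\ge0$. Every general-relativistic star is then a solution, with $\varphi=\varphi_0$. As shown by Harada \cite{HAR97}, scalar perturbations decouple from those of the fluid and of the metric, and obey $\Box\,\delta\varphi=4\pi\beta_0(\tilde e-3\tilde p)\,\delta\varphi$. Their conserved energy is
\begin{equation}
\int N^{-1}(\partial_t\delta\varphi)^2dV+\mathcal Q_k[\delta\varphi],\qquad
\mathcal Q_k=\frac k3\,\mathcal Q_3+\Bigl(1-\frac k3\Bigr)\mathcal Q_0 .
\end{equation}
A growing mode would have zero energy, and so would a static solution decaying at infinity. Both are forbidden by (\ref{e:hardy}) when $k\le3$. Therefore:

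\emph{For $-3\le\beta_0\le0$, a general-relativistic star with non-increasing density has no unstable or marginal scalar mode, of any multipole, whatever its equation of state and central pressure.}

The same holds for an arbitrary density profile if $-5/2\le\beta_0\le0$.

\subsection{Absence of strong-scalar-field solutions}
\label{ss:nonlin}

The full equations are now considered, for a general coupling function with $\alpha_0=0$. The argument follows the pattern of Bekenstein's no-hair proofs \cite{BEK72}, with the function $Z$ of Sec.~\ref{ss:ineq} compensating the unfavorable sign of $\beta$. Equations~(\ref{e:Phi}) and (\ref{e:R}), with $\alpha'=\beta\Phi$, give
\begin{equation}
\bigl[rN(Z\alpha^2-K\alpha\Phi)\bigr]'=rN\Bigl[\mathcal R\,\alpha^2+(Z\alpha+\beta\Phi)^2-\beta(\beta+K)\,\Phi^2\Bigr].
\label{e:bek}
\end{equation}
The quantity differentiated on the left vanishes at the center and is $O(1/r)$ at infinity. If $-K\le\beta(\varphi)\le0$, the three terms on the right are non-negative, so each of them vanishes. The first gives $\alpha=0$ near the center. The second gives $\alpha'=-Z\alpha$, whence $\alpha\equiv0$. Equation~(\ref{e:Phi}) then implies $\varphi\equiv\varphi_0$. Therefore:

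\emph{If $\alpha_0=0$ and $-5/2\le\beta(\varphi)\le0$, every star is a general-relativistic one. If $\alpha_0=0$ and $-3\le\beta(\varphi)\le0$, the same is true of every star satisfying (\ref{e:B}).}

No restriction is put on the amplitude of $\varphi$ or on its number of nodes.

For a scalarized star, (\ref{e:B}) is not immediate, because the factor $a^4$ may grow outward. However, \emph{(\ref{e:B}) holds for any causal equation of state, provided $\alpha^2\le1/3$ inside the star.} To see this, note that $|E-3P|\le E+3P$. Integrating (\ref{e:Y}) and (\ref{e:Phi}) from the center then gives $|\Phi|=\theta Y/\sqrt3$ with $0\le\theta\le1$. Inside the star, $\ell=\alpha\Phi$ thus satisfies $|\ell|\le\theta Y/3$. By (\ref{e:hyd}) the pressure decreases, and causality gives $\tilde e'\le\tilde p'$, that is,
\begin{equation}
E'-2XE\le4\ell E-(E+P)(Y+\ell)\le0 .
\label{e:Ep}
\end{equation}
Hence $a^4\tilde e$ does not increase, and $E\le3\mu\le3XY$. Let $\Xi=3\mu-E-\frac16\Phi^2$. Equations~(\ref{e:mu}), (\ref{e:Phi}) and the first inequality of (\ref{e:Ep}) give
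\begin{align}
\frac{(r\Xi)'}r&\ge\frac{4X+S}3\,\Phi^2+E\Bigl(Y-\frac{10}3\ell\Bigr)+P(Y+2\ell)\nonumber\\
&\ge EY\Bigl(1-\frac{10}9\theta+\frac5{27}\theta^2\Bigr)\ge\frac2{27}EY\ge0,
\end{align}
where $S\ge X\ge E/(3Y)$ has been used. Density jumps can only increase $\Xi$, and $r\Xi$ vanishes at the center. Thus $\Xi\ge0$, which is (\ref{e:B}).

The condition $\alpha^2\le1/3$ is met for all $\varphi$ in two much-studied families of theories. The first is the coupling $\alpha=\tanh[\sqrt3\beta_0(\varphi-\varphi_0)]/\sqrt3$ of Mendes and Ortiz \cite{MO16}, for which $\beta_0\le\beta\le0$ when $\beta_0<0$. The second is the nonminimally coupled field, with Jordan-frame Lagrangian proportional to $(1+\xi\chi^2)\tilde R-(\partial\chi)^2$, $\xi>0$ and $\chi\to0$ at infinity. In that case
\begin{equation}
\alpha^2=\frac{2\xi^2\chi^2}{1+\xi(1+6\xi)\chi^2}<\frac13,\qquad
\beta=-\frac{2\xi(1+\xi\chi^2)}{[1+\xi(1+6\xi)\chi^2]^2}\in[-2\xi,0).
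\end{equation}
In both families, \emph{no scalarized star exists for any causal equation of state when $-3\le\beta_0\le0$} (that is, $\xi\le3/2$).

\subsection{Scalar charge when $\alpha_0\neq0$}
\label{ss:a0}

For $\alpha_0\ne0$ every star has a scalar field, and the question is how much it can be amplified. Consider the affine coupling (\ref{e:affine}) with $0\le k=-\beta_0<3$, and a star satisfying (\ref{e:B}) and $\tilde e\ge3\tilde p$. Define $\langle f\rangle=\int rN(E-3P)f\,d\tau$ and $\delta=\varphi-\varphi_0$. The mass $M$ and the scalar charge $\omega$ are the limits of $rNY$ and $rN\Phi$ at infinity. Equations~(\ref{e:Y}) and (\ref{e:Phi}) give $\langle1\rangle\le M$ and $\omega=\alpha_0\langle1\rangle-k\langle\delta\rangle$.

Multiplying (\ref{e:Phi}) by $rN\delta$, integrating, and using (\ref{e:hardy}), one gets
\begin{equation}
3\langle\delta^2\rangle\le\int rN\Phi^2d\tau=k\langle\delta^2\rangle-\alpha_0\langle\delta\rangle .
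\end{equation}
With $\langle\delta\rangle^2\le\langle1\rangle\langle\delta^2\rangle$, this yields $|\langle\delta\rangle|\le|\alpha_0|\langle1\rangle/(3-k)$, and finally
\begin{equation}
\frac{|\omega|}M\le\frac{|\alpha_0|}{1+\beta_0/3} .
\label{e:charge}
\end{equation}
This bound is valid to all orders in $\alpha_0$. If (\ref{e:B}) is dropped, it holds for $k<5/2$ with 3 replaced by $5/2$.

\section{Stars approaching the maximal $\beta_0$ parameter}
\label{s:stars}

\subsection{Equilibrium configurations}
\label{ss:equil}

The discussion of Sec.~\ref{ss:ineq} suggests looking for stars with a thick layer in which $\tilde p\simeq\tilde e/9$. They are obtained by joining two of Tolman's exact solutions of general relativity \cite{TOL39} at a radius $r_1=Re^{-L}$, where $L>0$ is arbitrary. Hereafter $n=Y/X=d\ln N/d\ln r$.

The mantle, $r_1\le r\le R$, is Tolman's solution VI. With $\rho=(r/R)^{8/5}$, it reads
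\begin{equation}
A^2=\frac{34}{25},\quad N\propto r^{1/5}(81-\rho),\quad n=\frac{81-9\rho}{5(81-\rho)},\quad E=\frac9{68},\quad P=\frac{50n-9}{68}.
\label{e:mantle}
\end{equation}
The function $n$ decreases from a value $n_1<1/5$ at $r_1$ to $9/50$ at $R$. There the pressure vanishes, and the metric joins the Schwarzschild one with $M/R=9/68$. In the mantle
\begin{equation}
\frac{d\tilde p}{d\tilde e}=\frac{25n^2}9<\frac19,\qquad 34(E-3P)=18-75n>3,\qquad s=5(1+n)<6 .
\label{e:mprop}
\end{equation}

The core, $r\le r_1$, is Tolman's solution IV. With $v=v_1r^2/r_1^2$, it reads
\begin{gather}
N^2\propto1+v,\qquad X^2=\frac{(1-bv)(1+v)}{1+2v},\qquad n=\frac v{1+v},\nonumber\\
P=\frac{v(1-b-3bv)}{2(1+2v)},\qquad E+P=\frac{(2+b)\,v(1+v)}{(1+2v)^2},\qquad \frac{d\tilde p}{d\tilde e}=\frac{1+2v}{5+2v}.
\label{e:core}
\end{gather}
Continuity of $X$ and $n$, and hence of the pressure, fixes
\begin{equation}
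v_1=\frac{n_1}{1-n_1}<\frac14,\qquad b=\frac{(9-25n_1)(1-n_1)}{34\,n_1}>\frac8{17}.
\end{equation}

The density drops at $r_1$. Indeed, $E+P>2n_1/(1+n_1)^2$ just inside, which exceeds the value $25n_1/34$ just outside. In the core $d\tilde p/d\tilde e<3/11$. One also has $\tilde e>3\tilde p$ there, because $(2+b)(1+v)/(1+2v)>5/3>2(1-b)$. The star thus has a decreasing density, and it obeys a causal equation of state with one first-order phase transition.

\subsection{Onset of Spontaneous Scalarization}
\label{ss:onset}

Let $\psi$ be the static solution of the linearized scalar equation with $\psi(0)=1$,
\begin{equation}
(rN\psi')'=-k\,rN(E-3P)\,\psi ,
\label{e:psi}
\end{equation}
and let $\psi_\infty(k)$ be its limit at infinity. As long as $\psi>0$, the function $z=-\sqrt{34}\,\psi'/\psi$ is positive, since $E>3P$. In the mantle, (\ref{e:mprop}) then gives
\begin{equation}
5\frac{dz}{d\ln r}=z^2-sz+34k(E-3P)\ge(z-3)^2+3(k-3).
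\label{e:ric}
\end{equation}
For $k>3$, $z$ diverges within an interval of $\ln r$ shorter than $5\pi/\sqrt{3(k-3)}$. Hence $\psi$ has a zero inside the star when $k=3+25\pi^2/(3L^2)$.

For $k=0$, $\psi\equiv1$. Let $k_c$ be the first value of $k$ for which $\inf\psi=0$. A zero at finite radius would be a double one, which is impossible. Thus $\psi$ is positive and $\psi_\infty(k_c)=0$: it is a marginal mode. Section~\ref{ss:lin} gives $k_c>3$, so that
\begin{equation}
-3-\frac{25\pi^2}{3L^2}<\beta_0^{\rm crit}=-k_c<-3 .
\label{e:window}
\end{equation}
For $k>k_c$, this mode gives $\mathcal Q_k=(k_c-k)\,4\pi\!\int N(\tilde e-3\tilde p)\psi^2dV<0$. The spatial operator of the perturbation equation is self-adjoint, with essential spectrum $[0,\infty)$. It therefore has a negative eigenvalue, which corresponds to an exponentially growing mode.

Since $L$ is arbitrary, \emph{every $\beta_0<-3$ destabilizes some star with a causal equation of state.} Together with Sec.~\ref{ss:lin}, this shows that the supremum of the negative critical couplings, over all stars with non-increasing density, is
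\begin{equation}
\beta_0^{\rm max}=-3 ,
\label{e:max}
\end{equation}
and that it is not attained.

As an example, take $k=4$ and $R/r_1\ge425$, so that $L>10\pi/(3\sqrt3)$. By (\ref{e:ric}), either $\psi$ vanishes inside the star or $z(R)>6$. Outside, $\psi-\psi_\infty\propto\ln N$, which gives $\psi_\infty=\psi(R)[1-\frac59z(R)\ln\frac{34}{25}]$. This is negative for $z(R)>6$. These stars therefore have $\beta_0^{\rm crit}>-4$, beyond the value $-4.34$ of \cite{NOV98}.

Scalarized solutions of the full equations branch off at $k_c$. First, with $F=rN\psi'$, Eq.~(\ref{e:psi}) implies
\begin{equation}
(F\,\partial_k\psi-\psi\,\partial_kF)'=rN(E-3P)\psi^2 .
\end{equation}
At $k_c$ this gives $F(\infty)\,d\psi_\infty/dk>0$, so that $\psi_\infty$ changes sign.

Next, keep the equation of state and the central pressure fixed, take the coupling (\ref{e:affine}) with $\alpha_0=0$, and write $\varphi-\varphi_0=\lambda\psi$ with $\psi(0)=1$. The equations depend smoothly on $(k,\lambda^2)$, and reduce to the problem above for $\lambda=0$. The solution regular at the center depends continuously on these parameters, by the usual contraction argument (see \cite{RS91}). Continuity is preserved at the phase transition and at the surface, which the pressure crosses with non-zero slope. The exterior solution expresses $\psi_\infty$ as a continuous function of the surface values \cite{DEF93}.

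For each small $\lambda\neq0$, the intermediate value theorem then gives a value $k(\lambda)$ with $\psi_\infty=0$, and $k(\lambda)\to k_c$ as $\lambda\to0$. This is a scalarized star. It satisfies (\ref{e:B}), because $\alpha^2\le1/3$ for small $\lambda$. The same argument applies to the two other couplings of Sec.~\ref{ss:nonlin}. The constant 3 is thus optimal in the nonlinear statement too.

\subsection{Stability against radial pulsations}
\label{ss:puls}

The threshold $k_c$ depends only on the equilibrium profiles. The hydrodynamical stability also depends on the adiabatic sound speed $c_{\rm ad}$, which differs from $(d\tilde p/d\tilde e)^{1/2}$ when the composition varies with depth and is frozen during pulsations.

By Chandrasekhar's variational principle \cite{CHA64}, in the form given in Chap.~26 of \cite{MTW}, the star is radially stable if
\begin{equation}
\mathcal E[\zeta]=\int_0^R\frac W{r^2}\Bigl[c_{\rm ad}^2\Bigl(\frac{d\zeta}{dr}\Bigr)^2-\bigl(n^2+2n+A^2-1\bigr)\frac{\zeta^2}{r^2}\Bigr]dr,\qquad W=AN^3(\tilde e+\tilde p),
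\end{equation}
is positive for all non-zero $\zeta=O(r^3)$. Here $\zeta$ is $r^2/N$ times the radial displacement, and (\ref{e:con}) and (\ref{e:hyd}) have been used to eliminate the pressure. No matter is converted at $r_1$, so that $\zeta$ is continuous (the ``slow'' junction condition of \cite{PFL18}).

In the core, $n$ and $\mu=v(1+b+bv)/(2+4v)$ increase with $r$. Hence $n<1/5$ and $A^2\le34/25$ throughout the star, and $n^2+2n+A^2-1<4/5$.

The weight $W$ decreases outward. In the core, $W^2\propto(1+v)^4(1-bv)^{-1}(1+2v)^{-3}$, and
\begin{equation}
\frac{d\ln W^2}{dv}=\frac b{1-bv}-\frac{2(1-v)}{(1+v)(1+2v)}<\frac{41}{59}-\frac45<0 .
\end{equation}
Here $b/(1-bv_1)=(9-25n_1)(1-n_1)/[25n_1(1+n_1)]$ has been bounded by its value at $n_1=9/50$. At $r_1$, $W$ jumps downward. In the mantle, $W\propto N^3n/r^2$ decreases, since $3n<2$ and $n$ decreases. Consequently
\begin{equation}
\int_0^R\frac W{r^2}\Bigl[\Bigl(\frac{d\zeta}{dr}\Bigr)^2-\frac94\frac{\zeta^2}{r^2}\Bigr]dr
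=\int_0^R\frac W{r^2}\Bigl(\frac{d\zeta}{dr}-\frac{3\zeta}{2r}\Bigr)^2dr+\frac32\int_0^RW\,d\Bigl(\frac{\zeta^2}{r^3}\Bigr)\ge0,
\end{equation}
as an integration by parts of the last term shows.

Thus $\mathcal E>0$ whenever $c_{\rm ad}^2\ge2/5$, for every $L$. This sound speed is subluminal, and it is realized if each fluid element obeys $\tilde p=\frac25(\tilde e-e_0)$ with its own constant $e_0>0$. Since $c_{\rm ad}^2>d\tilde p/d\tilde e$, the Schwarzschild criterion for convective stability is also met. \emph{The limit (\ref{e:max}) is therefore unchanged if one considers only causal, radially stable stars, stratification being allowed.}

Stratification is needed for these particular stars. For barotropic perturbations and $r_1\ll r\ll R$, one has $c_{\rm ad}^2\simeq1/9$ and $W\propto r^{-7/5}$. Taking $\zeta=r^{11/5}$ times a slowly varying cutoff then gives $\mathcal E<0$ for large $L$, because $\frac19(\frac{11}5)^2<\frac45$.

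\section{Conclusions}
\label{s:conc}

For static spherical perfect-fluid stars with non-increasing density, the limit on negative $\beta_0$ for the onset of spontaneous scalarization, taken over all equations of state, is exactly $-3$. It is approached by stars with a thick layer where $\tilde p\simeq\tilde e/9$. The value $-4.34$ of \cite{NOV98} remains valid for the equations of state for which it was computed, but it is not a universal bound. The stars of Sec.~\ref{s:stars} have a large density contrast and are not proposed as models of nuclear matter, so that pulsar constraints based on realistic equations of state are not affected.

The limit $-3$ also holds for the nonlinear equations under condition (\ref{e:B}). In particular, it holds for all causal equations of state with the Mendes--Ortiz and nonminimal couplings. For $-5/2\le\beta_0\le0$, with these couplings or the affine one, no scalarized star exists whatever the equation of state.

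Two questions are left open. For the affine coupling with $-3\le\beta_0<-5/2$, scalarized stars violating (\ref{e:B}) have not been excluded. With a causal equation of state they would need $|\varphi-\varphi_0|>1/(\sqrt3|\beta_0|)$ somewhere, so that they could not branch off from general relativity. Also, the best limit among stars that are stable under \emph{barotropic} pulsations has not been determined. It cannot exceed $-3$, and it may lie much closer to the known numerical value. Rotation, anisotropy and positive $\beta_0$ have not been considered.

\end{document}
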